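\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\setlist[enumerate,1]{label=(\alph*)}

\title{Breaking symmetries of countable graphs without half graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex colouring of a graph is distinguishing if no automorphism other than the identity preserves it. Tucker conjectured, and Babai proved, that a connected, locally finite graph has a distinguishing $2$-colouring if each of its non-trivial automorphisms moves infinitely many vertices. Without local finiteness this is true for countable line graphs, but false in general. We prove it for every countable graph which contains no infinite half graph. As a consequence, we determine exactly which classes defined by forbidding finite induced subgraphs satisfy Tucker's conjecture for all countable graphs.
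\end{abstract}

\section{Introduction}

A colouring of a graph is said to be distinguishing if every non-trivial automorphism fails to preserve it. The idea appears in Babai's work on infinite trees~\cite{babai77}, and it has been studied intensively since Albertson and Collins~\cite{ac} gave it its present name.

For infinite graphs, much of this research has been driven by the expectation that two colours are enough if the graph has infinite motion, that is, if every non-trivial automorphism moves infinitely many vertices. The precise statement is due to Tucker.

\begin{con}[Infinite motion conjecture~\cite{tucker}]
\label{con:imc}
Every connected, locally finite graph with infinite motion has a distinguishing $2$-vertex colouring.
\end{con}

Babai~\cite{babai22} proved this conjecture. His theorem has since been extended to closed, locally compact permutation groups by Lehner~\cite{lehner-lc}, and to list colourings by Lei, Wang and Zhao~\cite{lwz}.

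Much less is understood once vertices of infinite degree are allowed. Lehner and M\"oller~\cite{lm} found a countable graph with infinite motion for which no finite number of colours suffices. In contrast, Lehner showed that local finiteness is irrelevant for edge colourings, thereby confirming a conjecture of Broere and Pil\'sniak~\cite{bp}.

\begin{thm}[\cite{lehner-edge}]
\label{thm:edge}
If every non-trivial automorphism of a countable, connected graph moves infinitely many edges, then the graph has a distinguishing $2$-edge colouring.
\end{thm}

In terms of vertex colourings, this says that the conclusion of Conjecture~\ref{con:imc} holds for countable line graphs. It is also known to hold for countable trees~\cite{iklps} and for countable graphs with countable automorphism group~\cite{cil,istw}. This raises the question of what separates these graphs from the example of Lehner and M\"oller.

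In the present paper we show that the only obstruction is an infinite order encoded by the edges. A graph \emph{contains an infinite half graph} if it has distinct vertices $a_1,a_2,\ldots$ and $b_1,b_2,\ldots$ such that $a_i$ is adjacent to $b_j$ if and only if $i<j$. Our main result, Theorem~\ref{thm:main}, states that \emph{every countable graph with infinite motion which contains no infinite half graph has a distinguishing $2$-vertex colouring}. This contains Babai's theorem and Theorem~\ref{thm:edge} as special cases. It also covers all countable planar graphs, all countable graphs without some complete bipartite subgraph $K_{n,n}$, and the complements of all these graphs.

The result is sharp in two ways, as we show in Section~\ref{sec:classes}. Firstly, consider any class defined by forbidding finite induced subgraphs. Infinite motion implies $2$-distinguishability for all countable graphs in the class if and only if the half graphs occurring in it have bounded order. Secondly, the infinite half graph cannot be replaced by the densely ordered half graph of Lehner and M\"oller. We do not characterise the individual $2$-distinguishable graphs among those which do contain an infinite half graph. In particular, we leave open whether a countable graph with infinite motion can have a finite distinguishing number larger than $2$.

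The proof rests on a structure theorem which is established in Section~\ref{sec:structure}. The automorphism group permutes a family of almost disjoint infinite sets, and the kernel of this action is the full automorphism group of a vertex coloured, locally finite graph. In Section~\ref{sec:motion} we break the symmetries of both parts with a single colouring. To mark infinite sets by their finite numbers of black elements is an idea from~\cite{lehner-edge}. For the locally finite part we use Babai's theorem on inverse limits, so we do not obtain a new proof of Conjecture~\ref{con:imc} itself. The first two lemmas of Section~\ref{sec:structure} adapt standard ideas from stability theory, namely definability of types and minimal sets~\cite{shelah}, and normalisation~\cite{lachlan}. We prove them in full, and no model theory is assumed.

\section{Notions and notations}
\label{sec:notions}

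Graphs are simple, and they need not be connected. For a graph $G=(V,E)$ we write $\Aut G$ for the automorphism group and $N(v)$ for the neighbourhood of a vertex $v$. Put $e(u,v)=1$ if $uv\in E$ and $e(u,v)=0$ otherwise. Unless stated otherwise, colourings are vertex colourings, and the colours of a $2$-colouring are black and white. Colourings $c$ and $c'$ are \emph{isomorphic} if $c'=c\circ\gamma$ for some $\gamma\in\Aut G$. The \emph{distinguishing number} $D(G)$ is the smallest number of colours used by a distinguishing colouring. Two sets are \emph{almost equal} if their symmetric difference is finite.

A \emph{half graph of order $n$} in $G$ consists of distinct vertices $a_1,\ldots,a_n,b_1,\ldots,b_n$ such that $a_ib_j\in E$ if and only if $i<j$. Here, and for infinite half graphs, there is no condition on edges between two of the $a_i$ or two of the $b_j$.

Call a function $f\colon X\times Y\to\{0,1\}$ \emph{stable} if there are no infinite sequences $(x_i)$ in $X$ and $(y_j)$ in $Y$ such that $f(x_i,y_j)$ takes one value for all $i<j$ and the other value for all $i>j$. A family $\cF$ of subsets of $V$ is \emph{stable} if the indicator function of membership is stable on $\cF\times V$. Stability is clearly preserved when we pass from $f$ to $(x,y)\mapsto f(\varphi(x),\psi(y))$. We will also use the following well known facts.

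\begin{lem}
\label{lem:stable}
\begin{enumerate}
\item The function $e$ is stable if and only if $G$ contains no infinite half graph.
\item The indicator function of equality is stable, and so is every function which depends on only one of its two arguments.
\item Every Boolean combination of finitely many stable functions on $X\times Y$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An infinite half graph shows that $e$ is not stable. Conversely, let $(x_i)$ and $(y_j)$ witness that $e$ is not stable. By symmetry we may assume that $e(x_i,y_j)=1$ for $i<j$. No vertex occurs more than twice in either sequence. Hence there are indices $j_1<i_1<j_2<i_2<\cdots$ such that all vertices $a_k=x_{i_k}$ and $b_k=y_{j_k}$ are distinct. They form an infinite half graph.

(b) If $x_i=y_j$ for all $i<j$, then $x_3=y_4=x_1=y_2$. The case $i>j$ is symmetric, and the second claim is obvious.

(c) Given two sequences, Ramsey's theorem yields an infinite set of indices on which each of the finitely many functions is constant for $i<j$ and constant for $i>j$. By stability the two constants agree for each function, and thus also for the Boolean combination.
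\end{proof}

The only deep result that we need is the following. Its proof in~\cite{babai22} uses the classification of finite simple groups.

\begin{thm}[Babai~{\cite[Theorem~1.2]{babai22}}]
\label{thm:babai}
Let $P_1\leftarrow P_2\leftarrow\cdots$ be an inverse system of finite permutation groups with pairwise disjoint domains, and let the inverse limit act on the union of these domains. Then there is a $2$-colouring of the union which is preserved by no non-trivial element of the inverse limit.
\end{thm}

\section{The structure of graphs without half graphs}
\label{sec:structure}

Throughout this section, $G=(V,E)$ is a countably infinite graph which contains no infinite half graph. Thus the family of all neighbourhoods is stable. No assumption on the motion is needed yet. We identify the power set of $V$ with the compact space $\{0,1\}^V$.

\begin{lem}
\label{lem:closure}
Let $\cF$ be a non-empty, countable, stable family of subsets of $V$.
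\begin{enumerate}
\item The closure of $\cF$ is countable.
\item If the members of $\cF$ are pairwise almost equal, then they are almost equal to a set which is invariant under every permutation of $V$ preserving $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ lie in the closure of $\cF$, and fix $F_1\in\cF$.

(a) It is enough to show that $P$ is a Boolean combination of finitely many members of $\cF$. Assume that it is not. Given $F_1,\ldots,F_n\in\cF$, we can then find $u_n\in P$ and $w_n\notin P$ which lie in exactly the same sets among $F_1,\ldots,F_n$. Choose $F_{n+1}\in\cF$ which agrees with $P$ on $u_1,w_1,\ldots,u_n,w_n$, and continue. Now $F_i$ contains exactly one of $u_j$ and $w_j$ if and only if $i>j$. This contradicts Lemma~\ref{lem:stable}(c).

(b) Assume that $P\sd F_1$ is infinite. Given $F_1,\ldots,F_n$, choose $v_n\in P\sd F_1$ outside the finite sets $F_i\sd F_1$ for $i\leq n$. Then choose $F_{n+1}\in\cF$ which agrees with $P$ on $v_1,\ldots,v_n$. We obtain that $v_j\in F_i\sd F_1$ if and only if $i>j$, again contradicting Lemma~\ref{lem:stable}. Hence every member of the closure is almost equal to $F_1$.

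By (a), the closure is a non-empty, countable, compact Hausdorff space. It therefore has a last non-empty Cantor--Bendixson derivative, and this derivative is finite. A permutation preserving $\cF$ induces a homeomorphism of the closure, so it permutes the finitely many members of the derivative. Their union is the required set.
\end{proof}

Call a subset of $V$ \emph{definable} if it is a Boolean combination of finitely many neighbourhoods and singletons. There are only countably many definable sets, and $\Aut G$ permutes them. If $X$ is definable, then the family $\{\gamma X\mid\gamma\in\Aut G\}$ is stable. Indeed, the statement $v\in\gamma X$ is a fixed Boolean combination of statements of the forms $e(\gamma a,v)=1$ and $\gamma a=v$.

An \emph{atom} is an infinite definable set $R$ such that for every vertex $v$ one of $R\cap N(v)$ and $R\setminus N(v)$ is finite. The same then holds with any definable set in place of $N(v)$. Consequently, two atoms are either almost equal or have finite intersection.

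\begin{lem}
\label{lem:atoms}
There is an $\Aut G$-invariant family $\cA$ of atoms with pairwise finite intersections such that every infinite definable set contains all but finitely many elements of some member of $\cA$.
\end{lem}

\begin{proof}
We first show that every infinite definable set $X$ contains an atom. If not, then we can define infinite definable sets $X_s$ and vertices $v_s$ for all finite $0$-$1$-sequences $s$ such that
\[
	X_\emptyset=X,\qquad X_{s1}=X_s\cap N(v_s),\qquad X_{s0}=X_s\setminus N(v_s).
\]
For an infinite $0$-$1$-sequence $\sigma$ choose $w_n\in X_{\sigma_1\ldots\sigma_n}$, and let $P_\sigma$ be the limit of a convergent subsequence of $(N(w_n))$. Then $v_{\sigma_1\ldots\sigma_n}\in P_\sigma$ if and only if $\sigma_{n+1}=1$. Hence the sets $P_\sigma$ are pairwise different, which contradicts Lemma~\ref{lem:closure}(a) for the family of all neighbourhoods.

Next let $\rho$ be a class of almost equal atoms, and let $R\in\rho$. Apply Lemma~\ref{lem:closure}(b) to the images of $R$ under the stabiliser of $\rho$ in $\Aut G$. This gives an atom $R_\rho\in\rho$ which is invariant under the stabiliser. Do this for one class $\rho$ in each orbit of $\Aut G$, and let $\cA$ consist of all images of the atoms $R_\rho$. Then $\cA$ contains exactly one atom from each class, and so it has the required properties.
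\end{proof}

Fix such a family $\cA$. Let $\Gamma$ be the normal subgroup of $\Aut G$ consisting of the automorphisms which fix every member of $\cA$ setwise. The orbits of $\Gamma$ on $V$ will be called \emph{cells}.

\begin{thm}
\label{thm:structure}
There is a locally finite graph $G^*$ with vertex set $V$ such that
\begin{enumerate}
\item every automorphism of $G$ is an automorphism of $G^*$, and
\item $\Gamma$ is the group of all automorphisms of $G^*$ which fix every cell setwise.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v\in V$ and $\gamma\in\Gamma$. If $N(v)\setminus N(\gamma v)$ were infinite, then there would be some $R\in\cA$ for which $R\cap N(v)$ is infinite and $R\cap N(\gamma v)$ is finite. This is impossible because $\gamma$ maps the first of these sets onto the second. By symmetry, $N(v)$ and $N(\gamma v)$ are almost equal.

Lemma~\ref{lem:closure}(b), applied to $\{N(\gamma v)\mid\gamma\in\Gamma\}$, now shows that $N(v)$ is almost equal to a union of cells. This has two consequences for every vertex $v$.
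\begin{enumerate}[label=(\roman*)]
\item In each cell, $v$ has finitely many neighbours or finitely many non-neighbours.
\item All but finitely many cells are contained in $N(v)$ or disjoint from $N(v)$.
\end{enumerate}

For cells $B$ and $C$, not necessarily different, define $\delta(B,C)\in\{0,1\}$ as follows. If $C$ is infinite, then $\delta(B,C)$ is the value that $e(v,w)$ takes for a fixed $v\in B$ and all but finitely many $w\in C$. This value exists by (i), and it does not depend on $v$ because $\Gamma$ is transitive on $B$. If $C$ is finite, then $\delta(B,C)=1$ if and only if any two different vertices $v\in B$ and $w\in C$ are adjacent.

We claim that $\delta(B,C)=\delta(C,B)$. This is clear if both cells are finite. If both are infinite, then we can alternately choose $v_i\in B$ and $w_i\in C$ such that $e(v_i,w_j)=\delta(B,C)$ for $i\leq j$ and $e(v_i,w_j)=\delta(C,B)$ for $i>j$. The claim then follows from the stability of $e$. Finally, let $B$ be finite and $C$ infinite. The vertices $w\in C$ with $e(v,w)\neq\delta(B,C)$ for some $v\in B$ form a finite $\Gamma$-invariant subset of the infinite orbit $C$. This subset must be empty. So $e$ is constant on $B\times C$, and both $\delta(B,C)$ and $\delta(C,B)$ are equal to this constant.

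Define $G^*$ by joining different vertices $v\in B$ and $w\in C$ if and only if
\[
	e(v,w)\neq\delta(B,C).
\]
By the definition of $\delta$, a vertex $v\in B$ has only finitely many $G^*$-neighbours in each cell. If a cell $C\neq B$ is contained in or disjoint from $N(v)$, then $e$ is constant on $B\times C$, and $v$ has no $G^*$-neighbours in $C$. Hence $G^*$ is locally finite by (ii).

Since $\Gamma$ is normal in $\Aut G$, every automorphism of $G$ permutes the cells and preserves $\delta$. This proves (a), and it shows that the elements of $\Gamma$ are automorphisms of $G^*$ fixing every cell. Conversely, an automorphism of $G^*$ which fixes every cell preserves $e$. It also fixes every member of $\cA$, because these are unions of cells. Thus it lies in $\Gamma$.
\end{proof}

\section{Infinite motion without local finiteness}
\label{sec:motion}

In this section we prove our main result. We keep the notation of Section~\ref{sec:structure} and assume in addition that $G$ has infinite motion. Components and distances always refer to $G^*$. We write $K(v)$ for the component containing $v$, and $S_n(v)$ for the finite set of vertices at distance $n$ from $v$.

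The first lemma is a cutting argument of the kind used in~\cite{babai22,lehner-edge}. It is available here because of Theorem~\ref{thm:structure}(b).

\begin{lem}
\label{lem:cut}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item Every vertex in a finite component is fixed by $\gamma$.
\item Assume that $v$ and $\gamma v$ have distance less than $n$, and that $\gamma$ fixes $S_n(v)$ pointwise. Then $\gamma$ fixes all vertices at distance at most $n$ from $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K$ be a finite component. If $\gamma K=K$, consider the permutation which agrees with $\gamma$ on $K$ and fixes all other vertices. If $\gamma K\neq K$, consider the permutation which agrees with $\gamma$ on $K$ and with $\gamma^{-1}$ on $\gamma K$, and fixes all other vertices. In both cases the permutation lies in $\Gamma$ by Theorem~\ref{thm:structure}(b). It moves only finitely many vertices, so it is the identity.

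(b) The vertices at distance less than $n$ from $v$ form a finite component $B$ of $G^*-S_n(v)$. Since $\gamma$ permutes the components of this graph and $\gamma v\in B$, we have $\gamma B=B$. The permutation which agrees with $\gamma$ on $B$ and fixes all other vertices lies in $\Gamma$, and as before it is the identity.
\end{proof}

The next lemma shows that the elements of $\Gamma$ can be broken by finite partial colourings which keep away from any given finite set.

\begin{lem}
\label{lem:finite}
Let $v\neq w$ be vertices in infinite components, and let $W\subseteq V$ be finite. Then there is a $2$-colouring of a finite subset of $(K(v)\cup K(w))\setminus W$ such that no extension of it to $V$ is preserved by any $\gamma\in\Gamma$ with $\gamma v=w$.
\end{lem}

\begin{proof}
If $K(v)\neq K(w)$, choose $n$ such that $S_n(v)$ and $S_n(w)$ avoid $W$. Colour $S_n(v)$ black and $S_n(w)$ white.

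So assume that $v$ and $w$ lie in the same component $K$, and let $d$ be their distance. Choose $n>d$ such that all vertices of $W\cap K$ have distance less than $n-d$ from $v$, and put $m=n+2d$.

Let $P$ be the group induced on $K$ by the stabiliser of $v$ in $\Gamma$. By Theorem~\ref{thm:structure}(b), it consists of all automorphisms of $G^*[K]$ which fix $v$ and map every vertex into its own cell. Hence $P$ is compact in the topology of pointwise convergence. Let $P_i$ be the group induced by $P$ on $S_i(v)$. By Lemma~\ref{lem:cut}(b), the action of an element of $P$ on $S_{i+1}(v)$ determines its action on all smaller spheres. The groups $P_i$ with $i>m$ therefore form an inverse system, and $P$ embeds in its limit. Theorem~\ref{thm:babai} gives a $2$-colouring $c_0$ of $\bigcup_{i>m}S_i(v)$ which is preserved by no non-trivial element of $P$.

For $M>m$ consider the elements of $P$ which preserve $c_0$ on $\bigcup_{m<i\leq M}S_i(v)$ and move some vertex of $S_n(v)$. As $M$ grows, they form a decreasing sequence of closed sets with empty intersection. By compactness we can fix $M$ for which there is no such element. Put
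\[
	X=\bigcup_{m<i\leq M}S_i(v),\qquad X'=\bigcup_{m<i\leq M}S_i(w).
\]
Colour $X$ according to $c_0$, and colour $X'\setminus X$ white. All vertices coloured so far have distance more than $n+d$ from $v$.

Every $\gamma\in\Gamma$ with $\gamma v=w$ maps $X$ onto $X'$. Let $T$ be the set of those such $\gamma$ for which $x$ and $\gamma x$ have the same colour for all $x\in X$. If $T$ is empty, we are done. Otherwise let $\gamma_1,\gamma_2\in T$. Then $\gamma_1^{-1}\gamma_2$ fixes $v$ and preserves $c_0$ on $X$, so it fixes $S_n(v)$ pointwise. Thus all elements of $T$ agree on $S_n(v)$.

They cannot fix $S_n(v)$ pointwise, by Lemma~\ref{lem:cut}(b) and because $v\neq w$. Hence there are different vertices $x\in S_n(v)$ and $y\in S_n(w)$ such that $\gamma x=y$ for all $\gamma\in T$. The distances of $x$ and $y$ from $v$ lie between $n-d$ and $n+d$, so these vertices are uncoloured and not in $W$. Colouring $x$ black and $y$ white completes the proof.
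\end{proof}

\begin{thm}
\label{thm:main}
Let $G$ be a countably infinite graph with infinite motion which contains no infinite half graph. Then $G$ has a distinguishing $2$-colouring. In fact, it has $2^{\aleph_0}$ pairwise non-isomorphic ones.
\end{thm}

\begin{proof}
We begin by constructing one distinguishing colouring, and we count afterwards.

Call $R\in\cA$ \emph{thick} if it has infinite intersection with some component of $G^*$, and \emph{thin} otherwise. By Theorem~\ref{thm:structure}(a), automorphisms of $G$ map thick atoms to thick atoms and thin atoms to thin atoms.

We work through the following countably many tasks in a sequence of length at most $\omega$. At any time, finitely many vertices have been coloured and finitely many thin atoms have been \emph{sealed}. A vertex is \emph{available} if it is uncoloured and lies in no sealed atom. Only available vertices will be coloured. Since sealed atoms are thin, at any time \emph{all but finitely many vertices of each component are available}.

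\begin{enumerate}[label=(\Alph*)]
\item There is one task for every thin atom $R\in\cA$. The atoms sealed so far have finite intersection with $R$, so $R$ contains infinitely many available vertices. Colour finitely many of them black, in such a way that $R$ has more black vertices than any atom sealed before. Then seal $R$.

\item There is one task for every choice of different atoms $R,R'\in\cA$ and vertices $v,w$ such that $R\cap K(v)$ is infinite. Recall that $R\cap R'$ is finite. We can therefore choose $n$ such that $R\cap S_n(v)\neq\emptyset$, and such that all vertices of $S_n(v)\cup S_n(w)$ are available and lie outside $R\cap R'$. The sets $R\cap S_n(v)$ and $R'\cap S_n(w)$ are then disjoint. Colour the first one black and the second one white.

\item There is one task for every ordered pair of different vertices $v,w$ in infinite components. Let $W$ be the finite set of vertices in $K(v)\cup K(w)$ which are not available. Colour finitely many vertices as in Lemma~\ref{lem:finite}.
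\end{enumerate}
In the end, colour all remaining vertices white.

Let $\gamma\in\Aut G$ preserve the resulting colouring. No vertex of a thin atom is coloured black after this atom has been sealed. Hence the thin atoms contain finite and pairwise different numbers of black vertices, and $\gamma$ fixes each of them setwise.

Assume that $\gamma R\neq R$ for some thick atom $R$, and choose $v$ such that $R\cap K(v)$ is infinite. Consider the task of type (B) with $R'=\gamma R$ and $w=\gamma v$. Then $\gamma$ maps the non-empty black set $R\cap S_n(v)$ onto the white set $R'\cap S_n(w)$, which is impossible. Thus $\gamma\in\Gamma$.

The tasks of type (C) now ensure that $\gamma$ fixes every vertex in an infinite component. By Lemma~\ref{lem:cut}(a) it also fixes all other vertices. So the colouring is distinguishing.

To obtain $2^{\aleph_0}$ isomorphism classes, we consider three cases. Assume first that there are infinitely many thin atoms. Their numbers of black vertices form an increasing sequence in which we can prescribe the parity of each term. The set of these numbers is invariant under isomorphisms of colourings, and so we obtain $2^{\aleph_0}$ classes.

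Assume next that some vertex $v_0$ lies in an infinite component. Then there are infinitely many tasks. After each of them, take the least $n$ such that all vertices of $S_n(v_0)$ are available, and colour this sphere either entirely black or entirely white. Make all other choices according to some fixed rule. This gives $2^{\aleph_0}$ distinguishing colourings, no two of which have the same number of black vertices in $S_n(v_0)$ for all $n$. As $v_0$ has only countably many images under $\Aut G$, each isomorphism class contains only countably many of these colourings.

In the remaining case, all components are finite and $\cA$ is finite. Then $\Gamma$ is trivial by Lemma~\ref{lem:cut}(a), and hence $\Aut G$ is finite. By infinite motion we can choose pairwise disjoint pairs $\{v,\gamma v\}$ with $v\neq\gamma v$, one for each non-trivial automorphism $\gamma$. Give the two vertices of each pair different colours. All $2^{\aleph_0}$ extensions of this partial colouring are distinguishing, and all isomorphism classes are finite.
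\end{proof}

The hypothesis of Theorem~\ref{thm:main} is easy to check in many situations.

\begin{cor}
\label{cor:examples}
Let $G$ be a countable graph with infinite motion. Then $D(G)\leq 2$ if $G$ or its complement satisfies one of the following conditions.
\begin{enumerate}
\item For some $n\in\mathbb N$ it has no subgraph $K_{n,\aleph_0}$. This includes locally finite graphs, planar graphs, and graphs which exclude some finite minor.
\item It contains no subdivision of an infinite complete graph.
\item It is the intersection graph of a family of non-empty sets of bounded finite size. This includes line graphs.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $G$ is infinite, since otherwise $\Aut G$ is trivial. A graph and its complement have the same automorphisms, so it is enough to show that each condition rules out an infinite half graph.

In an infinite half graph, any finitely many of the vertices $a_i$ have infinitely many common neighbours. This yields both $K_{n,\aleph_0}$ and a subdivided infinite complete graph. In case (c), write each set as a tuple of a fixed length, with repetitions if necessary. Then $e$ is a Boolean combination of equalities, and Lemma~\ref{lem:stable} applies.
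\end{proof}

In particular, we recover Theorem~\ref{thm:edge}. For an infinite connected graph, the natural map from its automorphism group to that of its line graph is an isomorphism~\cite{jung}. Under the assumptions of Theorem~\ref{thm:edge}, the line graph therefore has infinite motion, and Corollary~\ref{cor:examples}(c) provides the edge colouring.

\section{Stable classes vs.\ unstable classes}
\label{sec:classes}

The purpose of this section is to show that half graphs mark the exact boundary for Conjecture~\ref{con:imc}. We will use a simple test for infinite motion. If an automorphism $\gamma$ moves only finitely many vertices, then $N(v)$ and $N(\gamma v)=\gamma N(v)$ are almost equal for every $v$. Hence a graph has infinite motion if no two different vertices have almost equal neighbourhoods.

For $\alpha,\beta\in\{0,1\}$ let $Q_{\alpha\beta}$ be the following graph. Its vertices are $a_q$ and $b_q$ for $q\in\mathbb Q$, and $a_q$ is adjacent to $b_r$ if and only if $q<r$. The vertices $a_q$ form a clique if $\alpha=1$ and an independent set if $\alpha=0$. In the same way, $\beta$ determines the edges between the vertices $b_q$. The graph $Q_{00}$ is the example of Lehner and M\"oller~\cite{lm}. The next lemma is proved by their argument, see also~\cite{lns}.

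\begin{lem}
\label{lem:Q}
Each of the graphs $Q_{\alpha\beta}$ is connected, has infinite motion, and has infinite distinguishing number.
\end{lem}

\begin{proof}
Connectedness is clear. For $q<r$, the neighbourhoods of $a_q$ and $a_r$ differ on all $b_s$ with $q<s<r$, and similarly for $b_q$ and $b_r$. Among the vertices $b_s$, each $a_q$ has infinitely many neighbours and infinitely many non-neighbours, whereas no $b_r$ does. So no two neighbourhoods are almost equal, and the motion is infinite.

Given a colouring with finitely many colours, label each $q\in\mathbb Q$ by the pair of colours of $a_q$ and $b_q$. Choose a non-empty open interval $I$ containing as few labels as possible. Every label occurring in $I$ is dense in $I$. A back-and-forth argument gives a non-trivial order automorphism of $I$ which preserves the labels. Extended by the identity, it induces a non-trivial colour preserving automorphism of $Q_{\alpha\beta}$.
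\end{proof}

For a set $\mathcal H$ of finite graphs, call a graph \emph{$\mathcal H$-free} if it has no induced subgraph isomorphic to a member of $\mathcal H$.

\begin{thm}
\label{thm:classes}
For every set $\mathcal H$ of finite graphs the following are equivalent.
\begin{enumerate}
\item Every countable $\mathcal H$-free graph with infinite motion has a distinguishing $2$-colouring.
\item Every countable, connected $\mathcal H$-free graph with infinite motion has finite distinguishing number.
\item None of the graphs $Q_{\alpha\beta}$ is $\mathcal H$-free.
\item There is $n\in\mathbb N$ such that no $\mathcal H$-free graph contains a half graph of order $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b). By Lemma~\ref{lem:Q}, (b) implies (c), and by Theorem~\ref{thm:main}, (d) implies (a).

Assume that (d) fails. By Ramsey's theorem, $\mathcal H$-free graphs contain arbitrarily large half graphs in which each of the two sides is a clique or an independent set. One of the four possibilities, say the one described by $(\alpha,\beta)$, occurs for arbitrarily large orders. Every finite induced subgraph of $Q_{\alpha\beta}$ is then an induced subgraph of an $\mathcal H$-free graph. Thus $Q_{\alpha\beta}$ is $\mathcal H$-free, and (c) fails.
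\end{proof}

In view of condition (c), one might hope that every counterexample contains a copy of some $Q_{\alpha\beta}$. This is not the case, so the half graph in Theorem~\ref{thm:main} cannot be replaced by a densely ordered one.

\begin{prop}
There is a countable graph with infinite motion and infinite distinguishing number which has no vertices $a_q,b_q$ $(q\in\mathbb Q)$ such that $a_q$ is adjacent to $b_r$ if and only if $q<r$.
\end{prop}

\begin{proof}
Let $V$ be the set of infinite $0$-$1$-sequences with finitely many ones. For $x\neq y$ let $p(x,y)$ be the first position at which $x$ and $y$ differ, and join $x$ to $y$ if $p(x,y)$ is even. If $p(x,z)$ is larger than $p(x,y)$ and has the other parity, then $z$ is adjacent to exactly one of $x$ and $y$. There are infinitely many such $z$, so the motion is infinite.

By a \emph{cone} we mean the set of all elements of $V$ with a given finite initial segment. Given a colouring with finitely many colours, choose a cone $C$ with as few colours as possible. Then all cones inside $C$ contain the same colours. We build a permutation of $C$ which preserves $p$ and the colours by a back-and-forth argument, starting with any map $x\mapsto y$ where $x\neq y$ have the same colour.

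To extend a finite partial map $\varphi$ to a new element $z$, choose $u$ in its domain such that $k=p(u,z)$ is maximal. Consider the cone of all sequences which first differ from $\varphi(u)$ at position $k$. It lies in $C$ and misses the range of $\varphi$. Any of its elements with the colour of $z$ can serve as $\varphi(z)$. The inverse map is extended in the same way. The resulting permutation of $C$, extended by the identity, is a non-trivial colour preserving automorphism.

Finally, assume that there are vertices $a_q,b_q$ as in the statement. Split them into two non-empty classes according to the first position at which they are not all equal. Between the classes, either all pairs are adjacent or none are. However, the pairs $a_qb_r$ with $q<r$ form a connected graph on these vertices, and so do the pairs $a_qb_r$ with $q\geq r$. Hence there are both an adjacent and a non-adjacent pair between the classes, a contradiction.
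\end{proof}

\end{document}
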